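\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nil}{\mathrm{Nil}_3}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{An elementary proof of the half-space property\\ for cmc $1/2$ graphs in $\E(-1,\tau)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Mazet's half-space theorem: a properly immersed
surface of constant mean curvature $1/2$ in $\E(-1,\tau)$ that lies above an
entire graph of constant mean curvature $1/2$, or lies below it and is well
oriented, is a vertical translate of that graph. The proof rests on the fact
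that the perimeter of a hyperbolic disk exceeds its area by less than $2\pi$.
It uses neither the Dirichlet problem nor the sister correspondence.
\end{abstract}

\section{Introduction}

A half-space theorem describes the properly immersed surfaces that stay on one
side of a given constant mean curvature (cmc) surface $\Sigma$ and have the same
mean curvature. The model is the result of Hoffman and Meeks \cite{HoMe} for a
plane of $\R^3$. Analogues are known in several homogeneous spaces
\cite{RodRos,HaRoSp,DaHa} and, under suitable geometric hypotheses, for general
parabolic surfaces \cite{Maz13,RoScSp}.

Entire graphs need not be parabolic. Daniel, Meeks and Rosenberg \cite{DaMeRo}
nevertheless obtained a half-space theorem for every entire minimal graph of
$\Nil$. For cmc $1/2$ graphs of $\H^2\times\R$, Nelli and Sa Earp \cite{NeSa}
treated the rotational example, and Cartier and Hauswirth \cite{CaHa} a family
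of its deformations. Mazet \cite{Maz15} settled the general case in all the
spaces $\E(-1,\tau)$, among which $\E(-1,0)=\H^2\times\R$. The purpose of this
paper is to give an elementary proof of his result (Theorem~\ref{th:half}).
\begin{quote}
\textbf{Theorem.} In $\E(-1,\tau)$, a connected properly immersed cmc $1/2$
surface $\Sigma'$ lying above an entire cmc $1/2$ graph $\Sigma$ is a vertical
translate of $\Sigma$. The same holds if $\Sigma'$ lies below $\Sigma$ and is
well oriented.
\end{quote}

The proof in \cite{Maz15} constructs barriers on annuli by the continuity method
and identifies their limit through a uniqueness theorem on exterior domains.
That theorem is obtained by differentiating a family of solutions, moving the
resulting Jacobi field to $\Nil$ by Daniel's correspondence \cite{Dan}, and
applying the work of Daniel and Hauswirth \cite{DaHa} on minimal multigraphs.

We replace all of this by two observations. First, the flux of $\Sigma$ through
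a hyperbolic circle is the area of the enclosed disk, so it falls short of the
length of the circle by less than $2\pi$. With one test function, this shows
that a supersolution of the mean curvature equation lying above $\Sigma$ on a
large disk is nearly parallel to $\Sigma$ on a fixed disk. Second, $\Sigma'$
provides such supersolutions: we take the lower envelope of finitely many
congruent copies of $\Sigma'$, placed so that the points with a vertical
tangent plane are all hidden. Besides calculus and compactness, we need only
the Poincar\'e inequality on a disk and, in the last step, the strong maximum
principle.

Several ideas come from earlier work. Comparing a flux with a perimeter goes
back to Heinz \cite{Hei}, and Giusti \cite{Giu} showed that equality forces
uniqueness up to vertical translation on a bounded Euclidean domain. Our
integral estimate belongs to the family started by Collin and Krust
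\cite{CoKr}. The versions in \cite{MaNe,DelP} involve the length of large
circles or the integral of the angle function along them. Both grow
exponentially for the rotational cmc $1/2$ graph of $\H^2\times\R$, which is why
we use the flux deficit instead. Mazet and Wanderley \cite{MaWa} used the lower
envelope of $\Sigma'$ as an obstacle in Perron's method, together with a flux
argument, for Scherk type graphs with $0<H<1/2$. Our choice of copies is a
finite form of the inf-convolution of viscosity theory \cite{JLS}. Closest in
outline is the proof of the Hoffman--Meeks theorem by Colding and Minicozzi
\cite{CoMi}, where a power of the distance to $\Sigma'$ is shown to be
superharmonic on the plane.

Section~\ref{sec:def} fixes the notation and computes the flux.
Section~\ref{sec:estim} contains the integral estimate.
In Section~\ref{sec:half} we deduce the theorem from this estimate and from
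Proposition~\ref{prop:env}, which supplies the supersolutions and is proved in
Section~\ref{sec:env}. Appendix~\ref{app:min} proves a standard lemma on minima
of supersolutions.

\section{Entire cmc $1/2$ graphs in $\E(-1,\tau)$}
\label{sec:def}

\subsection{The ambient space}

We use the half-plane $\H^2=\{(x,y)\mid y>0\}$ and view $\E(-1,\tau)$ as
$\H^2\times\R$ with the metric
$$
\frac{\dd x^2+\dd y^2}{y^2}+\Big(\dd z-\frac{2\tau}{y}\,\dd x\Big)^2 .
$$
The projection $\pi$ onto $\H^2$ is a Riemannian submersion, and
$\xi=\partial_z$ is a unit Killing field. We write $S+t$ for the vertical
translate of a set $S$ by $t$. We fix $o\in\H^2$, denote by $\rho$ the
hyperbolic distance to $o$, and put $B_s=\{\rho<s\}$.

Let $\Gamma$ be the group of maps $(x,y)\mapsto(\lambda x+\mu,\lambda y)$ with
$\lambda>0$ and $\mu\in\R$. It acts simply transitively on $\H^2$ and preserves
$\dd x/y$. Hence it acts isometrically on $\E(-1,\tau)$ by
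$\gamma(p,z)=(\gamma p,z)$. The map
\begin{equation}\label{eq:flip}
(x,y,z)\longmapsto(-x,y,-z)
\end{equation}
is also an isometry, and it exchanges up and down.

\subsection{Graphs and supersolutions}

For a function $u$ on an open set $\Omega\subset\H^2$, we set
$$
Gu=\nabla u-2\tau y\,\partial_x,\qquad W_u=\sqrt{1+\|Gu\|^2},\qquad
\chi_u=\frac{Gu}{W_u},
$$
where gradients, norms and scalar products are hyperbolic. Note that
$Gv-Gu=\nabla(v-u)$ and $\|\chi_u\|^2=1-W_u^{-2}$. The upward unit normal of the
graph $z=u$ projects to $-\chi_u$, and the mean curvature $H$ with respect to
this normal satisfies $\Div\chi_u=2H$.

Let $h\in\{1,-1\}$. A locally Lipschitz function $v$ on $\Omega$ is an
\emph{$h$-supersolution} if $\Div\chi_v\le h$ weakly, that is, if
\begin{equation}\label{eq:super}
\int_\Omega(\chi_v,\nabla\psi)+h\psi\ge0
\end{equation}
for every Lipschitz function $\psi\ge0$ with compact support in $\Omega$.
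Partitions of unity show that this is a local property. The minimum of finitely
many $h$-supersolutions is an $h$-supersolution (Lemma~\ref{lem:min}).

Let $S$ be an immersed surface, always assumed nonempty and without boundary. A
point of $S$ is \emph{vertical} if $\xi$ is tangent to $S$ there. A \emph{sheet}
of $S$ is an open piece that is the graph of a smooth function over a disk, and
we identify it with this function. Every nonvertical point lies in a sheet. If
$S$ has cmc $1/2$, then $\Div\chi_u$ is constant, equal to $1$ or $-1$, on each
sheet $u$. Since $\xi(z+g\circ\pi)=1$ for every smooth function $g$ on $\H^2$,
\begin{equation}\label{eq:crit}
\text{a critical point of $z+g\circ\pi$ on $S$ is never vertical.}
\end{equation}

The \emph{lower envelope} of $S$ is the function
$$
u_S(p)=\inf\{z\mid(p,z)\in S\},\qquad\inf\emptyset=+\infty .
$$
If $S$ is properly immersed and lies above the graph of a continuous function,
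then $u_S$ is lower semicontinuous and the infimum is attained wherever it is
finite.

\subsection{The flux of an entire graph}

An entire cmc $1/2$ graph is the graph of a smooth function $\sigma$ on $\H^2$
with $\Div\chi_\sigma=1$. Its mean convex side is the upper one. The isometry
\eqref{eq:flip} turns it into a graph with $\Div\chi_\sigma=-1$, so we consider
both signs.

\begin{lem}\label{lem:flux}
If $\Div\chi_\sigma=h\in\{1,-1\}$ on $\H^2$, then for all $s>0$,
$$
\int_{\partial B_s}\big(1-(\chi_\sigma,\nabla\rho)^2\big)\le4\pi .
$$
\end{lem}

\begin{proof}
Put $k=h\,(\chi_\sigma,\nabla\rho)$. By the divergence theorem, the integral of
$k$ over $\partial B_s$ is the area of $B_s$. Thus
$$
\int_{\partial B_s}(1-k)=2\pi\sinh s-2\pi(\cosh s-1)=2\pi(1-e^{-s})\le2\pi .
$$
We conclude with $1-k^2\le2(1-k)$.
\end{proof}

\section{An integral gradient estimate}
\label{sec:estim}

In this section $\sigma$ is a smooth function on $\H^2$ with
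$\Div\chi_\sigma=h\in\{1,-1\}$, and $W=W_\sigma$.

\subsection{Two pointwise inequalities}

For a tangent vector $Y$ of $\H^2$, define
$$
P=\sqrt{1+\|G\sigma+Y\|^2},\qquad Q=W+(\chi_\sigma,Y),\qquad \Phi(Y)=P-Q .
$$
On each tangent plane, $P$ is a convex function of $Y$ and $Q$ is its affine
approximation at $0$. So $\Phi$ is convex, $\Phi\ge0$ and $\Phi(0)=0$. Expanding
$P^2-Q^2$ gives
$$
(P+Q)\,\Phi(Y)=\|Y\|^2-(\chi_\sigma,Y)^2 .
$$
If $\|Y\|\le1$, then $P\ge1$ and $Q\ge0$, so
\begin{equation}\label{eq:upper}
\Phi(Y)\le\|Y\|^2-(\chi_\sigma,Y)^2\qquad\text{for }\|Y\|\le1 .
\end{equation}
For every $Y$ we have $P+Q\le2(W+\|Y\|)$ and
$\|Y\|^2-(\chi_\sigma,Y)^2\ge W^{-2}\|Y\|^2$, so
\begin{equation}\label{eq:lower}
\|Y\|^2\le2W^2(W+\|Y\|)\,\Phi(Y).
\end{equation}

\subsection{The estimate}

\begin{prop}\label{prop:estim}
Let $a,r>0$ and $R\ge r+a$. Let $v$ be an $h$-supersolution on $B_{R+1}$ with
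$v\ge\sigma$, and put $f=\min(v-\sigma,a)$. Then $I=\int_{B_r}\|\nabla f\|$
satisfies
$$
\frac{I^2}{1+I}\le\frac{Ca^2}{R-r},
$$
where $C$ depends only on $\sigma$ and $r$.
\end{prop}

\begin{proof}
Let $\varphi$ be equal to $a$ on $B_r$, to $a(R-\rho)/(R-r)$ on
$B_R\setminus B_r$, and to $0$ elsewhere. Then $\|\nabla\varphi\|\le1$, so
\eqref{eq:upper} and Lemma~\ref{lem:flux} give
\begin{equation}\label{eq:cutoff}
\int_{\H^2}\Phi(\nabla\varphi)\le\frac{a^2}{(R-r)^2}\int_r^R
\Big(\int_{\partial B_s}\big(1-(\chi_\sigma,\nabla\rho)^2\big)\Big)\dd s
\le\frac{4\pi a^2}{R-r}.
\end{equation}

Put $g=v-\sigma$ and $E=\{g<\varphi\}$. As $g\ge0$, the function
$\psi=\max(\varphi-g,0)$ is supported in $\overline{B_R}$. We use it in
\eqref{eq:super} and subtract the corresponding equality for $\sigma$:
$$
0\le\int_E(\chi_v-\chi_\sigma,\nabla\varphi-\nabla g).
$$
The vector $\chi_v-\chi_\sigma$ is the gradient of the convex function $\Phi$ at
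$Y=\nabla g$. So the integrand is at most
$\Phi(\nabla\varphi)-\Phi(\nabla g)$. Almost everywhere in $B_r$, we have
$\nabla f=\nabla g$ on $E$ and $\nabla f=0$ outside $E$. Therefore
$$
\int_{B_r}\Phi(\nabla f)\le\int_E\Phi(\nabla g)\le\int_E\Phi(\nabla\varphi)
\le\frac{4\pi a^2}{R-r}.
$$
Finally, \eqref{eq:lower} and the Cauchy--Schwarz inequality yield
$$
I^2\le\int_{B_r}\Phi(\nabla f)\int_{B_r}2W^2(W+\|\nabla f\|)
\le\frac{Ca^2}{R-r}\,(1+I),
$$
because $W$ is bounded on $B_r$.
\end{proof}

\section{The half-space theorem}
\label{sec:half}

\begin{thm}[Mazet \cite{Maz15}]\label{th:half}
In $\E(-1,\tau)$, consider an entire cmc $1/2$ graph $\Sigma$ and a connected
properly immersed cmc $1/2$ surface $\Sigma'$ disjoint from $\Sigma$.
\begin{itemize}
\item[(i)] If $\Sigma'$ lies above $\Sigma$, there is $t>0$ with
$\Sigma'=\Sigma+t$.
\item[(ii)] If $\Sigma'$ lies below $\Sigma$ and is well oriented, there is
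$t>0$ with $\Sigma'=\Sigma-t$.
\end{itemize}
\end{thm}

Here, as in \cite{Maz15}, \emph{well oriented} refers to the component $U$ of
the complement of $\Sigma\cup\Sigma'$ that lies between the two surfaces. At the
points of $\Sigma'$ on $\partial U$, the mean curvature vector of $\Sigma'$ is
required to point to the side of $U$.

\subsection{Reduction to a single case}

We say that a cmc $1/2$ surface $S$ satisfies $(*_h)$ if
\begin{quote}
every sheet $u$ of $S$ that coincides with $u_S$ on a nonempty open set
satisfies $\Div\chi_u\le h$.
\end{quote}
Condition $(*_1)$ always holds. In case (i) we take $S=\Sigma'$ and $h=1$.

In case (ii), suppose that an open piece of a sheet of $\Sigma'$ has no point of
$\Sigma'$ above it. The open vertical segments joining this piece to $\Sigma$
lie in $U$, so the mean curvature vector points upward on the piece, and hence
on the whole sheet. Consequently the image $S$ of $\Sigma'$ under
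\eqref{eq:flip} satisfies $(*_{-1})$. We apply \eqref{eq:flip} to $\Sigma$ as
well and take $h=-1$.

In both cases we now have a function $\sigma$ on $\H^2$ with
$\Div\chi_\sigma=h$, and a connected properly immersed cmc $1/2$ surface $S$
that satisfies $(*_h)$ and $u_S\ge\sigma$. Adding a constant to $\sigma$, we
arrange that
\begin{equation}\label{eq:inf}
\inf_S\,(z-\sigma\circ\pi)=0 .
\end{equation}
It is enough to show that $S$ is the graph of $\sigma$. The inequality $t>0$
then follows from $\Sigma\cap\Sigma'=\emptyset$.

The envelope $u_S$ may jump or be infinite, so Proposition~\ref{prop:estim} does
not apply to it directly. We use the following substitute, proved in
Section~\ref{sec:env}.

\begin{prop}\label{prop:env}
Let $S$ be a properly immersed cmc $1/2$ surface satisfying $(*_h)$, and let $w$
be a continuous function on $\H^2$ with $w\le u_S$. For all $R,\eps>0$, there is
an $h$-supersolution $v$ on $B_R$ such that $w\le v\le u_S+\eps$.
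\end{prop}

\subsection{Proof of Theorem~\ref{th:half}}

We first show that $u_S=\sigma$. Suppose that $u_S>\sigma$ at some point. By
lower semicontinuity, there are $a>0$, a disk $\Delta_1$ and a continuous
function $w$ such that $\sigma\le w\le u_S$ on $\H^2$ and $w=\sigma+a$ on
$\Delta_1$.

For $\delta>0$, the function $z+(\delta\rho^2-\sigma)\circ\pi$ is proper and
nonnegative on $S$, so it has a minimum. By \eqref{eq:inf}, this minimum is less
than $a/4$ when $\delta$ is small. By \eqref{eq:crit}, it is attained on a
sheet. Hence there is a disk $\Delta_2$ on which $u_S<\sigma+a/4$.

Fix $r$ with $\Delta_1\cup\Delta_2\subset B_r$. For each $R\ge r+a$,
Proposition~\ref{prop:env} gives an $h$-supersolution $v_R$ on $B_{R+1}$ with
$w\le v_R\le u_S+a/4$. The function $f_R=\min(v_R-\sigma,a)$ equals $a$ on
$\Delta_1$ and is at most $a/2$ on $\Delta_2$. So its mean value $\bar f_R$ over
$B_r$ differs from it by at least $a/4$ throughout one of these two disks. The
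$L^1$ Poincar\'e inequality on $B_r$ gives
$$
\frac a4\min(|\Delta_1|,|\Delta_2|)\le\int_{B_r}|f_R-\bar f_R|
\le C_r\int_{B_r}\|\nabla f_R\|,
$$
where $|\cdot|$ denotes area on the left and $C_r$ depends only on $r$. By
Proposition~\ref{prop:estim}, the right-hand side tends to $0$ as $R\to\infty$.
This contradiction proves that $u_S=\sigma$.

Thus $S$ contains the graph of $\sigma$. Since $S$ is a countable union of
compact embedded disks, Baire's theorem shows that one of them contains an open
piece of this graph. So the set $\{z=\sigma\circ\pi\}$ has a nonempty interior
$O$ in the abstract surface $S$. A point $q\in\overline O$ is a minimum of
$z-\sigma\circ\pi$, so by \eqref{eq:crit} it lies in a sheet $u$. This sheet
agrees with $\sigma$ on an open set, so the constant $\Div\chi_u$ equals $h$.
Now $u\ge\sigma$ are two solutions of the same equation on a disk that agree at
a point, and the strong maximum principle \cite[Theorem~3.5]{GiTr} gives
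$u=\sigma$. Hence $q\in O$. Since $S$ is connected, $O=S$, and $S$ is the graph
of $\sigma$.\qed

\section{Supersolutions from an immersed surface}
\label{sec:env}

We now prove Proposition~\ref{prop:env}. Put $K=\overline{B_R}$.

\subsection{A family of copies}

The function
$$
\gamma\longmapsto\rho(\gamma o)+\max_{p\in K}|w(p)-w(\gamma^{-1}p)|
$$
is continuous on $\Gamma$ and vanishes at the identity. Choose a smooth function
$c$ on $\Gamma$ that lies above it and satisfies $c(\id)\le\eps$. The copies of
$S$ that we use are
$$
S_\gamma=\gamma S+c(\gamma),\qquad\gamma\in\Gamma .
$$
They all satisfy $(*_h)$.

For $p\in K$ and $q\in S$, let $\gamma_{p,q}$ be the unique element of $\Gamma$
that sends $\pi(q)$ to $p$. It depends smoothly on $p$ and $\pi(q)$. The point
of $S_{\gamma_{p,q}}$ corresponding to $q$ lies over $p$, at height
$$
F(p,q)=z(q)+c(\gamma_{p,q}),
$$
and every point over $K$ of every copy arises in this way. Since
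$z(q)\ge w(\pi(q))=w(\gamma_{p,q}^{-1}p)$, the choice of $c$ gives
\begin{equation}\label{eq:F}
F(p,q)\ge w(p)+\rho(\gamma_{p,q}\,o).
\end{equation}
In particular, over $K$ all the copies lie above the graph of $w$.

The sublevel sets of $F$ in $K\times S$ are compact. Indeed, on such a set
\eqref{eq:F} confines $\gamma_{p,q}$, and therefore $\pi(q)$, to a compact set.
Then $w(\pi(q))\le z(q)\le F(p,q)$ bounds $z(q)$, and $S$ is properly immersed.
It follows that
$$
m(p)=\min_{q\in S}F(p,q)
$$
is well defined and continuous on $K$, and that $F-m$ also has compact sublevel
sets.

\subsection{Hiding the vertical points}

Let $V$ be the closed set of vertical points of $S$. By \eqref{eq:crit}, no
minimum point of $F(p,\cdot)$ belongs to $V$. So $F-m$ is positive on
$K\times V$, and by compactness of its sublevel sets it is bounded below there
by some $\eta>0$. In other words,
\begin{equation}\label{eq:gap}
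\text{over $p\in K$, every vertical point of every copy has height
$\ge m(p)+\eta$.}
\end{equation}

For each $p\in K$, some copy has a sheet through $(p,m(p))$, and this sheet stays
strictly below $m+\eta$ on a neighborhood of $p$ in $K$. Finitely many such
neighborhoods cover $K$. Let $S^*$ be the disjoint union of the corresponding
copies and of $S_{\id}$. It is properly immersed, and its lower envelope
$v=u_{S^*}$ satisfies
$$
w\le v\le u_S+\eps\qquad\text{and}\qquad v<m+\eta\qquad\text{on }K .
$$
By \eqref{eq:gap}, no point of $S^*$ on the graph of $v$ over $K$ is vertical.

\subsection{End of the proof}

Let $p\in B_R$. The point $(p,v(p))$ has finitely many preimages in $S^*$, and
they lie in sheets $u_1,\dots,u_k$. The complement of these sheets in $S^*$ has
a closed image, which misses $\{p\}\times(-\infty,v(p)]$ and lies above the
graph of $w$ over $K$. Over a small disk $\Delta$ around $p$, this complement is
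therefore higher than all the $u_j$, and
$$
v=\min(u_1,\dots,u_k)\quad\text{on }\Delta .
$$
Discard sheets until the family is minimal with this property. Each remaining
$u_j$ is strictly smaller than the others somewhere in $\Delta$, so it equals
$v$ on a nonempty open set. There it also equals the lower envelope of the copy
it belongs to, because that envelope lies between $v$ and $u_j$. Condition
$(*_h)$ gives $\Div\chi_{u_j}\le h$. By Lemma~\ref{lem:min}, $v$ is an
$h$-supersolution on $\Delta$. As $p$ was arbitrary, it is one on $B_R$.\qed

\begin{rem}
The same proof gives Theorem~\ref{th:half} for hypersurfaces of mean curvature
$2/3$ in $\H^3\times\R$. One takes $h=\pm2$, and for $\Gamma$ the group
generated by the dilations and horizontal translations of the upper half-space.
In $\H^3$ the area of $\partial B_s$ exceeds twice the volume of $B_s$ by
$4\pi s-2\pi(1-e^{-2s})$, so the bound of Lemma~\ref{lem:flux} becomes $8\pi s$.
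With $\varphi=a\log(R/\rho)/\log(R/r)$ on $B_R\setminus B_r$ and $R$ large, the
bound in \eqref{eq:cutoff} becomes $8\pi a^2/\log(R/r)$, which still tends to
$0$.
\end{rem}

\appendix
\section{The minimum of two supersolutions}
\label{app:min}

The following fact is classical for monotone operators in divergence form
(compare \cite[Chapter~3]{HKM}).

\begin{lem}\label{lem:min}
If $v_1$ and $v_2$ are $h$-supersolutions on $\Omega$, so is $v=\min(v_1,v_2)$.
\end{lem}

\begin{proof}
Let $\psi\ge0$ be Lipschitz with compact support, and put
$\theta_n=\min(1,n\max(v_2-v_1,0))$. We apply \eqref{eq:super} to $v_1$ with the
test function $\theta_n\psi$ and to $v_2$ with $(1-\theta_n)\psi$. The sum of
the two inequalities is
$$
\int_\Omega\big(\theta_n\chi_{v_1}+(1-\theta_n)\chi_{v_2},\nabla\psi\big)+h\psi
\ \ge\ \int_\Omega\psi\,(\chi_{v_2}-\chi_{v_1},\nabla\theta_n).
$$
Almost everywhere, $\nabla\theta_n$ is a nonnegative multiple of $Gv_2-Gv_1$.
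Moreover $(\chi_{v_2}-\chi_{v_1},Gv_2-Gv_1)\ge0$, because
$Y\mapsto\sqrt{1+\|Y\|^2}$ is convex. So the right-hand side is nonnegative. As
$n\to\infty$, $\theta_n$ tends to the indicator function of $\{v_1<v_2\}$, so
$\theta_n\chi_{v_1}+(1-\theta_n)\chi_{v_2}$ tends to $\chi_v$ almost everywhere.
Dominated convergence gives \eqref{eq:super} for $v$.
\end{proof}

\end{document}
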